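\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\F{\mathbb{F}} \def\K{\mathbb{K}} \def\Z{\mathbb{Z}}
\def\R{\mathbb{R}} \def\Q{\mathbb{Q}} \def\T{\mathbb{T}}
\def\e{\varepsilon}
\def\cA{{\mathcal A}} \def\cB{{\mathcal B}} \def\cC{{\mathcal C}}
\def\cD{{\mathcal D}} \def\cI{{\mathcal I}} \def\cJ{{\mathcal J}}
\def\cQ{{\mathcal Q}} \def\cS{{\mathcal S}} \def\cT{{\mathcal T}}
\def\cX{{\mathcal X}} \def\cY{{\mathcal Y}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{defin}{Definition}

\title{Multiplicative decomposition of long intervals in prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garaev and Konyagin determined which arithmetic progressions modulo a
prime $p$ with fewer than $cp$ terms are product sets, where $c$ is an
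extremely small constant. We prove that for large $p$ their
classification holds up to $p/5$ terms. We also show that if a
progression of at most $(1-\e)p$ terms is a product of two sets, then
one of them has $O_\e(1)$ elements. Finally, for every $p\ge 11$ we give
a counterexample to the classification with $(p\pm1)/2$ terms.
\end{abstract}

\section{Introduction}

For a prime $p$, we write $\F_p$ for the field with $p$ elements and
$n^*$ for the inverse of $n$ in this field. The product set of
$\cA,\cB\subset\F_p$ is
$$
\cA\cB=\{ab;\ a\in\cA,\ b\in\cB\}.
$$

S\'ark\"ozy~\cite{Sark} conjectured that for large $p$ the quadratic
residues do not form a sum of two sets with more than one element each.
This has been proved by Kalmynin~\cite{Kal}; see Rudnev and
Tyrrell~\cite{RT} for arbitrary multiplicative subgroups. The dual
problem, raised by Shparlinski~\cite{Shpr}, asks when an interval
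$$
\cI=\{n+1,n+2,\ldots,n+N\}\pmod p
$$
is a product set. Every arithmetic progression is a dilation of an
interval, so we speak of intervals only. We use the terminology
of~\cite{GK}.

\begin{defin}
A nontrivial multiplicative decomposition of $\cI$ is a representation
$\cI\setminus\{0\}=\cA\cB$ with $|\cA|\ge2$ and $|\cB|\ge2$.
\end{defin}

Shparlinski showed that $\cI=\cA\cB$ implies $|\cA||\cB|\le32N$ when
$N<(p-1)/32$, and $|\cA||\cB|\ll_\e p(\log p)^2$ when $N<(1-\e)p$.
Garaev and Konyagin~\cite{GK} solved the problem for intervals of small
density.

\begin{thmA}
There is an absolute constant $c_0>0$ with the following property. If
$|\cI|<c_0p$ and $\cI\setminus\{0\}=\cA\cB$ is a nontrivial
decomposition, then either $\cI=\pm\{3^*-1,3^*,3^*+1\}$, or $\cI=-\cI$
and one of the factors has the form $\{-r,r\}$.
\end{thmA}

Their argument, which is not optimized, requires $c_0<1/(269!)!$. We
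are not aware of a later improvement. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $p$ be a sufficiently large prime and let $\cI\subset\F_p$ be an
interval with $|\cI|\le p/5$. If $\cI\setminus\{0\}=\cA\cB$ is a
nontrivial decomposition, then either
$$
\cI=\pm\{3^*-1,3^*,3^*+1\}\pmod p,
$$
or $\cI=-\cI$ and one of the sets $\cA$, $\cB$ has the form $\{-r,r\}$.
\end{theorem}

One feature of Theorem~A, that one of the factors is small, persists at
every density below $1$.

\begin{theorem}\label{thm:bounded}
For every $\e>0$ there is a constant $C(\e)$ such that, for any prime
$p$ and any interval $\cI\subset\F_p$ with $|\cI|\le(1-\e)p$, the
equality $\cI\setminus\{0\}=\cA\cB$ implies
$$
\min\{|\cA|,|\cB|\}\le C(\e).
$$
\end{theorem}

One cannot take $\e=0$, because $\F_p^*=\F_p^*\F_p^*$.

Non-symmetric decomposable intervals are constructed in~\cite{GK} with
$(p-1)/2$ elements for $p\equiv1\pmod4$, and with about $0.8p$ elements
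for general $p$. The next statement reaches density $1/2$ without a
congruence condition.

\begin{theorem}\label{thm:example}
For every prime $p\ge11$ the interval
$$
\cI=\{n\in\Z;\ p/3<n<5p/6\}\pmod p
$$
has $(p\pm1)/2$ elements, satisfies $\cI\ne-\cI$, and has a nontrivial
multiplicative decomposition.
\end{theorem}

Thus, for large $p$, the best constant in Theorem~A lies between $1/5$
and $1/2$. We expect it to be $1/2$, but we have not been able to prove
this. Since we argue by compactness, we give no explicit bound for
$C(\e)$ or for the size of $p$ in Theorem~\ref{thm:main}.

\bigskip

The plan of the proofs is the following. As in~\cite{Shpr}, we start from
the bilinear exponential sum estimate. From~\cite{GK} we borrow the use of
Freiman's theory, the inspection of the last terms of the progression, and
the passage to characteristic zero. We show that the integer matrix of the
products $ab$ has bounded rank. If both factors are large, such a matrix
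misses most integers near the end of the interval, which gives
Theorem~\ref{thm:bounded}. A factor of bounded size has a limit in a field
of characteristic zero. If its elements have rational ratios, we find an
uncovered point by means of random $\ell$-adic characters. Otherwise we
apply an uncertainty inequality on a torus.

We put $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. For a prime $\ell$, the
$\ell$-adic valuation is denoted by $v_\ell$, and
$\Z_{(\ell)}=\{y\in\Q;\ v_\ell(y)\ge0\}$.

\section{The case of characteristic zero}

In this section $\K$ is a countable field of characteristic zero, and a
\emph{character} is an additive homomorphism $\chi:\K\to\T$. We fix a
closed arc $\cJ\subset\T$ of length $\alpha$, where $0<\alpha\le1/5$, and
a finite set $\cB\subset\K^*$ with $|\cB|\ge2$.

\begin{defin}
A character $\chi$ \emph{blocks} $b\in\cB$ if $\chi(b'/b)\notin\cJ$ for
some $b'\in\cB$. The set $\cB$ \emph{covers} $\cJ$ if no character with
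$\chi(1)\in\cJ$ blocks all elements of $\cB$.
\end{defin}

The covering property is preserved if we dilate $\cB$ or replace $\cJ$ by
$-\cJ$.

\begin{lemma}\label{lem:rational}
If $\cB$ covers $\cJ$ and all ratios of elements of $\cB$ are rational,
then $\cB=\{-b,b\}$ for some $b$.
\end{lemma}

\begin{proof}
Every character of $\Q$ extends to $\K$. So we may assume that $\K=\Q$
and that $\cB$ consists of integers with greatest common divisor $1$.
Suppose that $\cB\ne\{-1,1\}$. If $\cJ=-\cJ$, we replace the elements of
$\cB$ by their absolute values. Thus we can assume that
\begin{equation}\label{eq:sign}
\cJ\ne-\cJ\quad\text{or all elements of $\cB$ are positive.}
\end{equation}

A character of $\Z_{(\ell)}$ can be extended to $\Q$ in steps, the $j$-th
step being one of the $\ell$ extensions from $\ell^{1-j}\Z_{(\ell)}$ to
$\ell^{-j}\Z_{(\ell)}$. If $v_\ell(y)=-j<0$, the value at $y$ is decided
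at the $j$-th step, and the $\ell$ options are equally spaced in $\T$. We
write $\psi_\ell$ for an extension of the zero character, and
$\varphi_\ell$ for an extension of $y\mapsto(y\bmod\ell)/\ell$. Both take
only rational values. By the \emph{$\ell$-levels} $\cB_0,\cB_1,\ldots$ we
mean the nonempty classes of elements of $\cB$ with the same value of
$v_\ell$, in increasing order of this value. The elements of $\cB_0$ are
prime to $\ell$.

\medskip
\emph{Case 1: $0$ is not an interior point of $\cJ$.} Write
$\cJ=[u,1-w]$, where $u,w\ge0$ and $u+w\ge4/5$. If the elements of $\cB$
have the same sign, we arrange that they are positive and $u\ge w$.
Otherwise, by~\eqref{eq:sign}, we can arrange that $u<w$. In this case too
$u>0$, since for $u=0$ the character $y\mapsto\eta y$ with small $\eta>0$
blocks everything. In both cases
\begin{equation}\label{eq:gap}
ub'/b\notin\cJ\quad\text{for distinct $b,b'\in\cB$ with $|b'|\le|b|$.}
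\end{equation}

Let $b_0\in\cB$ have the least absolute value, and suppose that a prime
$\ell$ divides $b_0$. Choose $c_r$ of least absolute value in the
$\ell$-level $\cB_r$, and put $\chi(y)=uy+\psi_\ell(y)$.
By~\eqref{eq:gap}, $\chi$ blocks the elements of $\cB_r\setminus\{c_r\}$
(take $b'=c_r$), and it blocks $c_0$ (take $b'=b_0$). The values
$\chi(c_0/c_r)$, $r\ge1$, are decided at different steps, so we can place
all of them outside $\cJ$. Then $\chi$ blocks everything, a contradiction.

Hence we may assume that $b_0=1$. Also $-1\notin\cB$, as otherwise
$y\mapsto uy$ blocks everything. For $u\le t<u+\min\{u,\alpha\}$ we have
$t\in\cJ$, and $t/b\notin\cJ$ for every $b\in\cB\setminus\{1\}$. So
$y\mapsto ty$ does not block $1$, that is, $tb\in\cJ$ for all these $t$
and all $b\in\cB$. It follows that $|b|\min\{u,\alpha\}\le\alpha$, whence
$u\le\alpha/2$ and $|b|u\le\alpha$. Then $w\ge7/10>u$, so $\cB$ has a
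negative element $b$. But $ub\in[-1/5,0)$ lies outside $\cJ$, a
contradiction.

\medskip
\emph{Case 2: $\cJ=[-\beta',\beta]$ with $0<\beta'\le\beta<1/5$.} For
$q\in\{3,5\}$ put $\tau_q=1/q-\beta>0$. Observe that
\begin{equation}\label{eq:centre}
\varphi_q(y)-ty\notin\cJ\quad\text{if $v_q(y)=0$ and $|ty|<\tau_q$.}
\end{equation}
Let $t$ be slightly greater than $\tau_q$. Then $\varphi_q(1)-t\in\cJ$,
while $\varphi_q(y)-ty\notin\cJ$ for every ratio $y=b'/b\ne1$ with
$v_q(y)=0$ and $|y|\le1$. For $y=-1$ we use here that this ratio can
occur only when $\beta'<\beta$.

Let $b_0$ have the least absolute value among the elements of $\cB$ prime
to $5$. We claim that $|b_0|\le2$. If not, then either an odd prime
$\ell\ne5$ divides $b_0$, or $4\mid b_0$ and we put $\ell=2$. Consider
$$
\chi(y)=\varphi_5(y)+\psi_\ell(y)-ty,
$$
where all extension steps are chosen uniformly and independently. Take
$t$ slightly greater than $\tau_5$ and outside a suitable countable set,
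so that no $\chi(b'/b)$ can be an endpoint of $\cJ$. Then at most
$\lceil k/5\rceil$ out of $k$ equally spaced options for $\chi(b'/b)$ lie
in $\cJ$. Put $\gamma=\gamma'=1/3$ if $\ell$ is odd, and $\gamma=1/2$,
$\gamma'=1/4$ if $\ell=2$. We have $\lceil\ell/5\rceil/\ell\le\gamma$.

Call an element $b$ of the $5$-level $\cB_r$ a candidate if no other
$b'\in\cB_r$ satisfies $|b'|\le|b|$ and $v_\ell(b')\ge v_\ell(b)$. All
other elements are always blocked. The candidates in $\cB_r$ have distinct
values of $v_\ell$; list them as $c_{r,0},c_{r,1},\ldots$ with $v_\ell$
increasing. Let $c=c_{r,i}$. The values $\chi(c_{r,j}/c)$, $j<i$, do not
depend on the choice of $\varphi_5$ and are decided at different steps of
$\psi_\ell$. Hence they all lie in $\cJ$ with probability at most
$\gamma^i$. We gain a further factor as follows.

If $r\ge1$, fix $\psi_\ell$ and take one element $b'$ from each of
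$\cB_0,\ldots,\cB_{r-1}$. The values $\chi(b'/c)$ are decided at different
steps of $\varphi_5$, so they all lie in $\cJ$ with probability at most
$5^{-r}$.

If $r=0$, put $a=v_\ell(b_0)$ and take $b'\in\cB$ prime to $\ell$. Every
candidate in $\cB_0$ has valuation at least $a$, so the $i$ values above
are decided within the first $v_\ell(c)-a$ steps of $\psi_\ell$. Given
these steps, $\chi(b'/c)$ is uniform on $\ell^a$ equally spaced points. It
lies in $\cJ$ with probability at most $\gamma'$.

There are finitely many candidates. Therefore the probability that some
element is not blocked is strictly less than
$$
\sum_{i\ge0}\gamma^i\Bigl(\gamma'+\sum_{r\ge1}5^{-r}\Bigr)
=\frac{\gamma'+1/4}{1-\gamma}\le1.
$$
This contradiction proves the claim. In particular, $b_0$ is prime to $3$
and has the least absolute value in the whole of $\cB$.

Now put $M=\max_{b\in\cB}|b|$ and
$\sigma=\min\{\alpha,\tau_3,3\tau_3/M\}$, and consider
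$$
\chi(y)=\varphi_3(y)-ty,\qquad \tau_3<t<\tau_3+\sigma.
$$
We have $\chi(1)\in\cJ$. If $-b_0\in\cB$, we take $t$ close to $\tau_3$,
and both $\pm b_0$ are blocked. Otherwise $M\ge3|b_0|/2$, and
$\tau_3>2/15$ gives $\sigma M/|b_0|>\alpha$. So for $|b|=M$ the value
$\chi(b/b_0)$ leaves $\cJ$ for some admissible $t$, and we fix this $t$.

Let $c_r$ have the least absolute value in the $3$-level $\cB_r$, with
$c_0=b_0$. If $b\in\cB_r$ and $|b|>|c_r|$, then $|c_r/b|\le1/2$ for $r=0$
and $|c_r/b|\le1-3/M$ for $r\ge1$. Hence $t|c_r/b|<\tau_3$, and $b$ is
blocked by~\eqref{eq:centre}. Only the elements $\pm c_r$ with $r\ge1$
remain. Of the three options for $\chi(b_0/c_r)$, at most one lies in
$\cJ$ and at most one in $-\cJ$. Choosing another option for each $r$, we
block everything. This final contradiction proves the lemma.
\end{proof}

For irrational ratios we need the following inequality.

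\begin{lemma}\label{lem:uncertainty}
Let $d\ge2$, and let $\cC\subset\Z^d$ be a finite set spanning $\R^d$ with
$\cC\cap(-\cC)=\emptyset$. For $c\in\cC$ let $\cJ_c$ be a closed arc of
length $2h_c$, where $0<h_c\le h\le1/7$. Then the measure $\mu$ of the set
$\{t\in\T^d;\ c\cdot t\in\cJ_c\text{ for all }c\in\cC\}$ satisfies
$$
\mu\sum_{c\in\cC}\cos^2(0.9h_c/h)\le7.23h^2.
$$
\end{lemma}

\begin{proof}
It is enough to treat $d=2$. Indeed, choose a $2\times d$ integer matrix
$\Pi$ such that the vectors $\pm\Pi c$ are distinct and span $\R^2$. Write
$t=t_0+\Pi^{\top}s$ with $s\in\T^2$, apply the planar case for each $t_0$,
and average over $t_0\in\T^d$.

Let $d=2$, and let $x_c\in\R$ represent the centre of $\cJ_c$. Put
$$
k=0.9/h>2\pi,\qquad\lambda=\frac{3k}{2\sqrt2\,\pi},
$$
so that $\lambda>1$ and $\lambda h<0.304$. Our set lifts to a periodic
union of convex polygons $P\subset\R^2$. Each is given by inequalities
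$$
|Y_c(t)|\le h_c\quad(c\in\cC),\qquad Y_c(t)=c\cdot t-x_c-n_c,
$$
with its own integer vector $(n_c)$. We discard the polygons of area zero.

Fix $P$ and $c$. For $t$ uniform on $P$, let $Y_c$ have range $[y_1,y_2]$,
mean $m$ and variance $V$. Its density on $[y_1,y_2]$ is concave. A concave
function $\rho$ on $[-1,1]$ satisfies $\int(y^2-1/3)\rho(y)\,dy\le0$, as
one sees by subtracting the linear function that agrees with $\rho$ at
$\pm1/\sqrt3$. So a concave density on $[-1,1]$ with mean $m'$ has variance
at most $1/3-m'^2\le(1-m'^2)/3$. After rescaling,
\begin{equation}\label{eq:var}
V\le(y_2-m)(m-y_1)/3\le(h_c^2-m^2)/3.
\end{equation}

Let $P_s$ be the image of $P$ under the dilation with ratio $s\lambda$
about its centroid. By the classical property of the centroid of a planar
convex body, $m$ lies in the middle third of $[y_1,y_2]$. Hence
$|Y_c|\le(4\lambda-1)h/3<1/2$ on $P_1$, and so the sets $P_1$ arising from
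different polygons are disjoint. Put
$$
f_P=\int_0^1 2s\,\mathbf 1_{P_s}\,ds.
$$
This function equals $1-s^2$ on the boundary of $P_s$. If $|P|$ is the
area of $P$, then
$$
\int f_P=\lambda^2|P|/2,\qquad\int f_P^2=\lambda^2|P|/3.
$$
With respect to the probability density proportional to $f_P$, the mean of
$Y_c^2$ is $m^2+2\lambda^2V/3$. By~\eqref{eq:var}, this is at most
$$
m^2+(k/2\pi)^2(h_c^2-m^2)\le(kh_c/2\pi)^2.
$$
For $0<z\le0.9$ and all real $x$, differentiation gives
$$
\cos x\ge\cos z-\frac{\sin z}{2z}(x^2-z^2).
$$
Taking $z=kh_c$, we obtain
$\int f_P\cos(2\pi Y_c)\ge\frac12\lambda^2|P|\cos(kh_c)$.

Regard $f=\sum_Pf_P$ as a function on $\T^2$. We have
$\int f^2=\lambda^2\mu/3$, and the Fourier coefficients of $f$ at $\pm c$
have modulus at least $\frac12\lambda^2\mu\cos(kh_c)$. Bessel's inequality
yields
$$
\mu\sum_{c\in\cC}\cos^2(kh_c)\le\frac2{3\lambda^2}
=\frac{16\pi^2h^2}{27\cdot0.81}<7.23h^2.
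$$
\end{proof}

\begin{lemma}\label{lem:zero}
If $\cB$ covers $\cJ$, then $\cB=\{-b,b\}$ for some $b$.
\end{lemma}

\begin{proof}
Identify the additive group generated by $\cB$ with $\Z^d$. By
Lemma~\ref{lem:rational}, we need only exclude $d\ge2$. Let $\cB$ consist
of $n_2$ pairs $\{-b,b\}$ and $n_1$ unpaired elements. Let $\cC$ contain
the unpaired elements and one element of each pair. Put
$$
E=\{t\in\T^d;\ b\cdot t\in\cJ\text{ for all }b\in\cB\},
$$
and let $\mu$ and $\mu'$ be the measures of $E$ and $E\cup(-E)$.

Choose $\chi$ according to Haar measure on the compact group of
characters. Then $\chi(1)$ is uniform on $\T$, and the restriction of
$y\mapsto\chi(y/b)$ to $\Z^d$ is a uniform point $t_b\in\T^d$. We have
$t_{-b}=-t_b$, and $b$ is blocked unless $t_b\in E$. Therefore
\begin{equation}\label{eq:union}
\alpha\le n_1\mu+n_2\mu'.
\end{equation}
In particular $\mu>0$. Note that $7.23(\alpha/2)^2\le0.3615\alpha$. If
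$n_2=0$, Lemma~\ref{lem:uncertainty} and~\eqref{eq:union} give
$\cos^2(0.9)\le0.3615$, which is false.

If $n_2>0$, then $\cJ\cap(-\cJ)$ has positive length. So $\cJ\cap(-\cJ)$
and $\cJ\cup(-\cJ)$ are arcs of lengths $r\alpha$ and $(2-r)\alpha$, with
$0<r\le1$. Put
$$
S=n_1\cos^2(0.9)+n_2\cos^2(0.9r),\qquad w=\min\{\sqrt2,2-r\}.
$$
On $E\cup(-E)$ we have $b\cdot t\in\cJ\cap(-\cJ)$ for the paired elements
and $b\cdot t\in\cJ\cup(-\cJ)$ for the others. Applied to $E$ with
$h=\alpha/2$, Lemma~\ref{lem:uncertainty} gives $\mu S\le0.3615\alpha$. We
also have $\mu'S\le0.3615\alpha w^2$. For $w=\sqrt2$ this follows from
$\mu'\le2\mu$. Otherwise we apply the lemma with
$h=(2-r)\alpha/2<1/7$ and use $r/(2-r)\le r$. Now~\eqref{eq:union} gives
$$
S\le0.3615(n_1+n_2w^2).
$$
On the other hand, $\cos(0.9r)\ge0.61w$ for $0<r\le1$. By monotonicity and
concavity it suffices to check this at $r=2-\sqrt2$ and $r=1$, where the
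cosine exceeds $0.864$ and $0.621$ respectively. Hence
$S\ge0.3721(n_1+n_2w^2)$, a contradiction.
\end{proof}

\section{Some facts from additive combinatorics and number theory}

In this section and the next, implied constants may depend on
$\e\in(0,1)$.

\begin{lemma}\label{lem:bilinear}
Let $\cI\subset\F_p$ be an interval with $|\cI|\le(1-\e)p$. For any
$x_1,\ldots,x_n\in\cI$ there is a positive integer $k\ll1$ with
$|\sum_je(kx_j/p)|\gg n$. Moreover, $\cX\cY\subset\cI$ implies
$|\cX||\cY|\ll p$.
\end{lemma}

\begin{proof}
Fix a real trigonometric polynomial with mean zero that is at least $1$ on
an arc of length $1-\e$. Summing a suitable translate of it over the points
$x_j/p$ gives the first claim. The second follows from the first and the
classical bound
$|\sum_{x\in\cX,\,y\in\cY}e(kxy/p)|^2\le p|\cX||\cY|$ for $p\nmid k$.
\end{proof}

\begin{lemma}\label{lem:Freiman}
Suppose that $x_1+x_2=x_3+x_4$ has at least $|\cX|^3/K$ solutions in a
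nonempty set $\cX\subset\F_p$. Then there is a progression
$$
\cQ=\{q_0+y_1q_1+\ldots+y_sq_s;\ y_i\in\Z,\ 0\le y_i<L_i\}
$$
with positive integers $L_i$, such that $s\ll_K1$ and
$L_1\cdots L_s\ll_K|\cX|\ll_K|\cX\cap\cQ|$. If $|\cX+\cX|\le K|\cX|$, one
can also have $\cX\subset\cQ$.
\end{lemma}

\begin{lemma}\label{lem:sieve}
Let $\cY\subset\Z^s$ lie in the box $0\le y_i<L_i$. Let $\Theta\subset\T^s$
be a set in which any two points are, for some $i$, at distance at least
$1/L_i$ in the $i$-th coordinate. Then
$$
\sum_{\theta\in\Theta}\Bigl|\sum_{y\in\cY}e(\theta\cdot y)\Bigr|^2
\ll_sL_1\cdots L_s|\cY|.
$$
\end{lemma}

Lemma~\ref{lem:Freiman} combines the Balog--Szemer\'edi theorem~\cite{BS}
with the Green--Ruzsa form of Freiman's theorem~\cite{GR}.
Lemma~\ref{lem:sieve} is the multidimensional large sieve~\cite{Hux}.

\begin{lemma}\label{lem:basis}
Let a finite set $\cX\subset\Z^r$ span $\R^r$, and let $K$ be the convex
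hull of $\cX\cup(-\cX)$. There are a basis $e_1,\ldots,e_r$ of $\Z^r$ and
positive integers $X_i$ such that the $i$-th coordinate of every point of
$\cX$ in this basis is at most $X_i$ in absolute value, and
$X_ie_i\in C_rK$. Here $C_r$ depends only on $r$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the norm with unit ball $K$. By the theorems of
Minkowski and Mahler (see~\cite[Section 3.5]{TV}), some basis satisfies
$\mathrm{vol}(K)\prod\|e_j\|\ll_r1$. If $x=\sum x_je_j\in K$, then $K$
contains the convex hull of $\pm x$ and $\pm e_j/\|e_j\|$, $j\ne i$.
Comparing volumes gives $|x_i|\|e_i\|\ll_r1$. Take
$X_i=\max_{x\in\cX}|x_i|$.
\end{proof}

The next statement is Erd\H os's multiplication table
theorem~\cite{Erd}, for a rectangular table.

\begin{lemma}\label{lem:table}
As $\min\{L,L'\}\to\infty$, the products $xy$ of integers with $|x|\le L$,
$|y|\le L'$ take $o(LL')$ values.
\end{lemma}

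\begin{proof}
Count prime factors up to $z=\min\{L,L'\}$, with multiplicity. By the
Tur\'an--Kubilius inequality, the product $xy$ has $(2+o(1))\log\log z$ of
them for all but $o(LL')$ pairs, whereas all but $o(LL')$ integers up to
$LL'$ have $(1+o(1))\log\log z$.
\end{proof}

We represent an interval $\cI$ by a block of consecutive integers in
$[-p,p]$. If $\cA\cB\subset\cI$, we write $M(a,b)$ for the representative
of $ab$ in this block.

\begin{lemma}\label{lem:rank}
If $\cA\cB\subset\cI$, $|\cI|\le(1-\e)p$ and $|\cA||\cB|\ge\e p$, then the
matrix $(M(a,b))$ has rank $O(1)$ over $\Q$.
\end{lemma}

\begin{proof}
We may assume that $p$ is large. By Lemma~\ref{lem:bilinear}, we have
$|\sum_be(xb/p)|\gg|\cB|$ for $\gg|\cA|$ residues $x=ka$. So the number of
solutions of $b_1+b_2=b_3+b_4$ in $\cB$ is
$$
\frac1p\sum_{x\in\F_p}\Bigl|\sum_{b\in\cB}e(xb/p)\Bigr|^4
\gg\frac{|\cA||\cB|^4}p\gg|\cB|^3.
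$$
Take $\cQ$ from Lemma~\ref{lem:Freiman}. For each $b\in\cB\cap\cQ$ fix a
coordinate vector $y(b)$. These vectors form a set $\cY$ with
$|\cY|\gg L_1\cdots L_s$. Put $\theta(a)=(aq_i/p)_{1\le i\le s}\in\T^s$.

By Lemma~\ref{lem:bilinear}, for each $a\in\cA$ there is $k\ll1$ such that
$\theta=k\theta(a)$ satisfies
$|\sum_{y\in\cY}e(\theta\cdot y)|\gg|\cY|$. By Lemma~\ref{lem:sieve}, the
points $\theta$ with this property lie in $O(1)$ boxes with sides $2/L_i$.
Taking preimages under multiplication by $k$, we get the same for the
points $\theta(a)$.

Put $L_0=1$ and $\delta=\e/(8s+8)$. Let $\cD$ be the set of residues $x$
such that, for some integers $n_i$,
$$
xq_i\equiv n_i\pmod p,\qquad|n_i|\le\delta p/L_i\qquad(0\le i\le s).
$$
Subdividing the boxes, and also the range of $aq_0/p$, we split $\cA$ into
$O(1)$ parts with all differences within a part lying in $\cD$. Since
$(\cD+\cD)\cQ\subset[-p/4,p/4]\pmod p$, Lemma~\ref{lem:bilinear} gives
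$$
|\cA+\cA|\ll|\cD+\cD|\ll p/|\cQ|\ll|\cA|.
$$
By symmetry $|\cB+\cB|\ll|\cB|$. We can therefore repeat the construction
with $\cB\subset\cQ$. If $a,a'$ lie in the same part and the $n_i$
correspond to $x=a-a'$, then for all $b\in\cB$
$$
M(a,b)-M(a',b)\equiv n_0+n_1y_1(b)+\ldots+n_sy_s(b)\pmod p.
$$
The two sides are less than $(1-\e)p$ and $\e p$ in absolute value, so they
are equal. Thus all rows lie in the span of the vectors $1,y_1,\ldots,y_s$
and one row from each part.
\end{proof}

\section{Proof of Theorem~\ref{thm:bounded}}

Suppose that for some $\e$ there is a sequence of decompositions with
$\min\{|\cA|,|\cB|\}\to\infty$. Then $p\to\infty$, and Theorem~A gives
$|\cI|\ge c_0p$, so $|\cA||\cB|\gg p$. We pass to subsequences freely, and
implied constants may depend on the sequence. By Lemma~\ref{lem:rank}, we
may assume that the matrix $M$ has constant rank $r$.

Let $\Lambda\subset\Z^{\cB}$ be the group generated by the rows $x_a$ of
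$M$. Each $b\in\cB$ gives a coordinate functional $y_b$ on $\Lambda$; let
$\Lambda'$ be the group generated by these functionals. Both groups are
free of rank $r$. The pairing $G:\Lambda\times\Lambda'\to\Z$ is
nondegenerate, and $G(x_a,y_b)=M(a,b)$. Since $M(a,b)\equiv ab$, there are
homomorphisms $\phi,\phi'$ to $\F_p$ with
\begin{equation}\label{eq:rankone}
G(x,y)\equiv\phi(x)\phi'(y)\pmod p.
\end{equation}

Apply Lemma~\ref{lem:basis} to $\{x_a\}$ and to $\{y_b\}$. We obtain bases
$e_i$, $f_j$ and integers $X_i$, $Y_j$ such that, with
$G_{ij}=G(e_i,f_j)$,
\begin{equation}\label{eq:sizes}
G(e_i,y_b)\ll\frac p{X_i},\qquad G(x_a,f_j)\ll\frac p{Y_j},\qquad
G_{ij}\ll\frac p{X_iY_j}.
\end{equation}
By~\eqref{eq:rankone}, the minors of $(G_{ij})$ of order $k$ are divisible
by $p^{k-1}$. Write $\det(G_{ij})=\Delta p^{r-1}$, where $\Delta$ is a
nonzero integer. The matrix $T=(G_{ij}X_iY_j/p)$ is bounded, and
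$$
\det T=\frac\Delta p\prod_iX_i\prod_jY_j,\qquad
\prod_iX_i\prod_jY_j\gg|\cA||\cB|\gg p.
$$
Hence $\prod X_i\prod Y_j\ll p$, $\Delta\ll1$ and $|\det T|\gg1$. We may
assume that $\Delta$ is constant and that $T$ tends to an invertible matrix
$T_0$. We may also assume that each $X_i$ and each $Y_j$ is either constant
or tends to infinity, and we call the corresponding coordinate
\emph{short} or \emph{long}. Let $V_0,W_0\subset\R^r$ be spanned by the long
coordinate vectors on the two sides. Both spaces are nonzero, since
$|\cA|,|\cB|\to\infty$.

We regard matrices as bilinear forms. We claim that for fixed subspaces
$V\supset V_0$, $W\supset W_0$ and large $p$,
\begin{equation}\label{eq:stable}
\rank T|_{V\times W}=\rank T_0|_{V\times W}.
\end{equation}
Indeed, comparing left kernels gives, for any invertible matrix $T$,
$$
\rank T|_{V\times W}=\dim V+\dim W-r+\rank T^{-1}|_{W^\perp\times V^\perp}.
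$$
The last term involves only the entries $(T^{-1})_{ji}$ with $i$ and $j$
short. By the divisibility of the minors, such an entry lies in the fixed
discrete set $(\Delta X_iY_j)^{-1}\Z$. It converges, so it is eventually
constant, and~\eqref{eq:stable} follows.

\bigskip

Split $\cA\times\cB$ into $O(1)$ blocks by fixing the short coordinates of
$x_a$ and $y_b$. We may assume that the largest integer representing an
element of $\cI$ is $(u+o(1))p$ with $u$ fixed. For a given block, let
$N(\eta)$ be the number of distinct values $M(a,b)\ge(u-\eta)p$ taken on
it. We shall prove that, uniformly for small $\eta>0$,
\begin{equation}\label{eq:few}
\limsup_{p\to\infty}N(\eta)/p\ll\eta^{4/3}.
\end{equation}
The blocks together must supply $(\eta+o(1))p$ such values.
So~\eqref{eq:few} gives a contradiction when $\eta$ is small enough.

Let $s_a,t_b\in[-1,1]^r$ be obtained by dividing the coordinates of $x_a$
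and $y_b$ by $X_i$ and $Y_j$. Then $M(a,b)=pT(s_a,t_b)$. Within a nonempty
block the points $s_a$ and $t_b$ lie in fixed translates $\cS$ of $V_0$ and
$\cT$ of $W_0$. By the Blaschke selection theorem, we may assume that their
convex hulls tend to compact convex sets $U\subset\cS$ and $U'\subset\cT$.
The function
$$
H(s,t)=u-T_0(s,t)
$$
is affine in each variable and nonnegative on $U\times U'$. The pairs
$(s_a,t_b)$ are distinct points of a grid in $\cS\times\cT$ whose mesh
tends to zero and whose density is $O(p)$. Therefore
\begin{equation}\label{eq:measure}
\limsup_{p\to\infty}N(\eta)/p\ll
\mathrm{meas}\{(s,t)\in U\times U';\ H(s,t)\le\eta\}.
\end{equation}
In particular, we can assume that $U$ and $U'$ have nonempty interiors in
$\cS$ and $\cT$. Let $\rho$ be the dimension of the span of the functions
$H(s,\cdot)$ on $\cT$, for $s\in\cS$. Exchanging the variables gives the
same number $\rho$.

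\medskip
\emph{Case 1: $\rho\ge2$.} Put $f(s)=\max_{t\in U'}H(s,t)$ and
$g(t)=\max_{s\in U}H(s,t)$. A nonnegative affine function on a fixed convex
body is at least a constant times its maximum times the distance to the
boundary. Hence
\begin{equation}\label{eq:boundary}
H(s,t)\gg f(s)\,\mathrm{dist}(t,\partial U'),\qquad
H(s,t)\gg g(t)\,\mathrm{dist}(s,\partial U).
\end{equation}
For $s\in U$, the number $f(s)$ is a norm of the function $H(s,\cdot)$. The
affine map $s\mapsto H(s,\cdot)$ either has no zero in $\cS$, or its linear
part has rank $\rho\ge2$. In both cases $\{s\in U;\ f(s)\le z\}$ has measure
$O(z^2)$, and so $\int_{f\le z}ds/f(s)\ll z$. The same holds for $g$.

By~\eqref{eq:boundary}, the points with $f(s)\le z$ or $g(t)\le z$
contribute $O(\eta z)$ to the measure in~\eqref{eq:measure}. The other
points contribute $O(\eta^2/z^2)$. The choice $z=\eta^{1/3}$
gives~\eqref{eq:few}.

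\medskip
\emph{Case 2: $\rho\le1$.} We show that $M$ takes only $o(p)$ values on the
whole block. Let $V$ and $W$ be the linear spans of $\cS$ and $\cT$. The
form $T_0$ has rank at most $1$ on $V\times W_0$ and on $V_0\times W$.
By~\eqref{eq:stable}, so does $T$.

If $i$ is long, then by~\eqref{eq:sizes} the integers $G(e_i,y_b)$ are
$o(p)$. They are not all zero, so $\phi(e_i)\ne0$. Similarly
$\phi'(f_j)\ne0$ for long $j$. Thus $T$ has rank exactly $1$ on
$V_0\times W_0$.

On the block write $x_a=x^0+\xi$ and $y_b=y^0+\zeta$, where $x^0,y^0$ are
the short parts and $\xi,\zeta$ the long parts. The rank conditions give
primitive integral linear forms $\lambda,\lambda'$ and integers $q\ne0$,
$c$, $c'$ such that, identically in $\xi$ and $\zeta$,
$$
G(\xi,\zeta)=q\lambda(\xi)\lambda'(\zeta),\qquad
G(x^0,\zeta)=c\lambda'(\zeta),\qquad G(\xi,y^0)=c'\lambda(\xi).
$$
Consequently,
$$
qM(a,b)=(q\lambda(\xi)+c)(q\lambda'(\zeta)+c')+qG(x^0,y^0)-cc'.
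$$
Let $L$ and $L'$ be the maxima of $|\lambda|$ and $|\lambda'|$ on the boxes
$|\xi_i|\le X_i$ and $|\zeta_j|\le Y_j$. Both tend to infinity.
By~\eqref{eq:sizes}, the numbers $qLL'$, $cL'$ and $c'L$ are $O(p)$.

The block gives $O(LL')$ values, which suffices if $LL'=o(p)$. Otherwise we
may assume that $LL'\gg p$. Then $q\ll1$, $c\ll L$ and $c'\ll L'$, and by
Lemma~\ref{lem:table} there are $o(LL')=o(p)$ values. This
proves~\eqref{eq:few}, and with it Theorem~\ref{thm:bounded}.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:example}}

Suppose that the conclusion of Theorem~\ref{thm:main} fails for infinitely
many primes. By Theorem~A, the corresponding intervals satisfy
$c_0p\le|\cI|\le p/5$. By Theorem~\ref{thm:bounded}, after passing to a
subsequence and possibly exchanging the factors, we have
$\cB=\{b_1,\ldots,b_n\}$ with $n\ge2$ fixed. The set $\cB$ is not of the
form $\{-r,r\}$, since then $\cI=-\cI$ and the conclusion would hold. We
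may also assume that $\cI/p$ tends to a closed arc $\cJ\subset\T$, whose
length lies in $[c_0,1/5]$.

By a diagonal argument, we can arrange that each polynomial in
$\Z[Z_1,\ldots,Z_n]$ vanishes at $(b_1,\ldots,b_n)$ either for all large
$p$ in our sequence or for no large $p$. The polynomials of the first kind
form a prime ideal containing no nonzero constant. The field of fractions
$\K$ of the quotient ring is countable and has characteristic zero. The
images $z_1,\ldots,z_n\in\K$ of the variables are distinct and nonzero, and
they do not form a set $\{-z,z\}$.

By Lemma~\ref{lem:zero}, some character $\chi$ with $\chi(1)\in\cJ$ blocks
all the $z_i$. Adding to $\chi$ a small multiple of a $\Q$-linear map
$\K\to\R$ that sends $1$ to $1$, we can assume that $\chi(1)$ is an
interior point of $\cJ$.

Let $\Gamma$ be the group of integer vectors $(m_{ij})$ with
$\sum m_{ij}z_j/z_i=0$, and let $\Gamma^\perp\subset\T^{n^2}$ be its
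annihilator. The point $\omega=(\chi(z_j/z_i))_{i,j}$ lies in
$\Gamma^\perp$. For a fixed integer vector $(m_{ij})$ and large $p$, the
average
$$
\frac1p\sum_{x\in\F_p}e\Bigl(\frac xp\sum_{i,j}m_{ij}b_jb_i^*\Bigr)
$$
is $1$ if $(m_{ij})\in\Gamma$ and $0$ otherwise. By Weyl's criterion, the
distribution of the points $(xb_jb_i^*/p)_{i,j}$, $x\in\F_p$, tends to Haar
measure on $\Gamma^\perp$. So any fixed neighbourhood of $\omega$ contains
such a point for $\gg p$ residues $x$.

Taking the neighbourhood small, we find for large $p$ a nonzero $x\in\cI$
such that for every $i$ there is $j$ with $xb_jb_i^*\notin\cI$. However,
$x=ab_i$ for some $a\in\cA$ and some $i$, and then
$xb_jb_i^*=ab_j\in\cI$ for all $j$. This contradiction proves
Theorem~\ref{thm:main}.

\bigskip

To prove Theorem~\ref{thm:example}, take
$$
\cA=\{a\in\Z;\ 2p/3<a<5p/6\}\pmod p,\qquad\cB=\{1,2,-2\}\pmod p.
$$
As $a$ runs over the integers in $(2p/3,5p/6)$, the number $2a-p$ runs over
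the odd integers in $(p/3,2p/3)$, and $2p-2a$ runs over the even ones.
Hence $\cA\cB=\cI$. If $p=6m\pm1$, then $|\cA|=m\ge2$ and
$|\cI|=3m=(p\mp1)/2$. Finally, $-\cA$ is disjoint from $\cI$, so
$\cI\ne-\cI$. This completes the proof.

\begin{thebibliography}{99}

\bibitem{BS} A. Balog and E. Szemer\'edi, A statistical theorem of set
addition, \emph{Combinatorica} \textbf{14} (1994), 263--268.

\bibitem{Erd} P. Erd\H os, Some remarks on number theory,
\emph{Riveon Lematematika} \textbf{9} (1955), 45--48.

\bibitem{GK} M. Z. Garaev and S. V. Konyagin, Multiplicative decomposition
of arithmetic progressions in prime fields, \emph{J. Number Theory}
\textbf{145} (2014), 540--553; arXiv:1309.6980.

\bibitem{GR} B. Green and I. Z. Ruzsa, Freiman's theorem in an arbitrary
abelian group, \emph{J. London Math. Soc.} \textbf{75} (2007), 163--175.

\bibitem{Hux} M. N. Huxley, The large sieve inequality for algebraic number
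fields, \emph{Mathematika} \textbf{15} (1968), 178--187.

\bibitem{Kal} A. Kalmynin, On additive irreducibility of multiplicative
subgroups, preprint, 2025.

\bibitem{RT} M. Rudnev and F. Tyrrell, Multiplicative subgroups of prime
fields are not sumsets, arXiv:2607.24270.

\bibitem{Sark} A. S\'ark\"ozy, On additive decompositions of the set of
quadratic residues modulo $p$, \emph{Acta Arith.} \textbf{155} (2012),
41--51.

\bibitem{Shpr} I. E. Shparlinski, Additive decompositions of subgroups of
finite fields, \emph{SIAM J. Discrete Math.} \textbf{27} (2013),
1870--1879; arXiv:1301.2872.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge
University Press, 2006.

\end{thebibliography}

\end{document}
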